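\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parag}{}[section]

\begin{document}
\title{Quantum orbits of $GL(n)$ and generalized Verma modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donin and Mudrov identified two quantizations of a semisimple coadjoint orbit of $GL(n)$,
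one given by generators and relations, the other by operators on a generalized Verma module.
We give a short proof of their theorem which assumes flatness of neither algebra.
We show that the second algebra is the quotient of the first by its $\C[t]$-torsion, and that
this torsion is killed by one polynomial in $t$ with constant term $1$. In particular, the
$t$-adic completions are isomorphic. An example for $GL(4)$ shows that the torsion
need not vanish, so the theorem fails over $\C[t]$ itself if nothing is completed or inverted.
\\[12pt]
{\small \underline{Key words}: equivariant quantization, coadjoint orbits, generalized Verma modules.\\
\underline{AMS classification codes}: 53D55, 17B35, 22E47}
\end{abstract}

\section{Introduction}

A semisimple coadjoint orbit of $G=GL(n)$ is a conjugacy class of diagonalizable matrices.
It carries the Kirillov--Kostant--Souriau bracket, and there are two well-known ways to
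quantize its function algebra equivariantly. Both produce a quotient of $\U(\g_t)$, the
enveloping algebra of $\g=gl(n)$ with the bracket multiplied by a parameter $t$.
Donin, Gurevich, and Shnider \cite{DGS} take the image $\A_{\p_t,\la}$ of $\U(\g_t)$ in the
endomorphisms of a generalized Verma module. Donin and Mudrov \cite{DM1} deform the equations
of the orbit, which prescribe the minimal polynomial of a matrix and the traces of its powers.
This gives an algebra $\A_{\mb,\mu,t}$.

The main theorem of \cite{DM2} says that the two algebras agree when the eigenvalues $\mu$
are obtained from the highest weight $\la$ by an explicit shift. The proof there starts from
the flatness of both algebras and from the existence of a minimal polynomial, established in
\cite{DGS,DM1}. It then finds the shift by studying the roots as analytic functions of $\la$
and comparing central characters.

Two other approaches are known. Oshima \cite{O1}, and Oda and Oshima \cite{OO} for
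all reductive $\g$, compute the minimal polynomial. They show that, together with the center,
it accounts for the difference between the ordinary and the generalized Verma module, and
from this they deduce a description of the annihilator. Mudrov \cite{M1} works with quantum
groups over formal power series. He finds the minimal polynomial by decomposing a tensor
product into generalized Verma modules, which relies on their generic irreducibility, and
concludes with a deformation criterion.

The proof given here is more direct. A single commutation formula, Lemma \ref{key}, gives
both the matrix equation and the values of the traces, for every $\la$. Conversely, an
element of the annihilator vanishes on the orbit modulo $t$, so after subtracting a
consequence of the relations one can divide it by $t$. This already identifies the $t$-adic
completions, and Nakayama's lemma then gives a statement over $\C[t]$.
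We need no irreducibility criterion, no decomposition of tensor products, no Harish-Chandra
isomorphism, and no structure theory of ideals in $\U(\g)$. Flatness of the two quantizations
comes out as a corollary.

Several ingredients are borrowed. Computing powers of the matrix of generators recursively
on a highest weight vector goes back to Perelomov and Popov \cite{PP}, to whom the product
formula for the traces is due. For generalized Verma modules such computations are made in
\cite{O1}, and Protsak \cite{P} organizes them by means of the resolvent. Lemma
\ref{classical} and its proof are essentially \cite[Theorem 2.2]{M2}. The division by $t$ is a
stripped-down form of the criterion \cite[Proposition 5.2]{M1}, without its finiteness
hypothesis. The finiteness argument in Subsection \ref{pProof} is Hilbert's.

The statement itself needs a correction. In \cite{DM2} the isomorphism is asserted over
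$\C[t]$, while flatness is understood there as flatness of the $t$-adic completion. With the
isomorphism understood in the same way, the theorem is true, and we prove more: it is enough
to invert one polynomial $f(t)$ with $f(0)=1$. Over $\C[t]$ itself the assertion is false,
already for $n=4$. We have not found this observation in the literature.

Section \ref{sTwo} defines the algebras to be compared. Section \ref{sMain} contains the
theorem and its proof. In Section \ref{sSpec} we specialize $t$ to complex numbers, derive
the description of annihilators, and give the counterexample.

\section{Two quantizations of a semisimple orbit}
\label{sTwo}

\begin{parag}
We follow the conventions of \cite{DM2}. Let $\U=\U(\g_t)$ be the $\C[t]$-algebra with
generators $E^i_j$, $1\le i,j\le n$, and relations
$$
[E^i_j,E^m_l]=t(\delta^m_jE^i_l-\delta^i_lE^m_j).
$$
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\U$ is free over $\C[t]$, and for the filtration
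by degree in the $E^i_j$ its associated graded algebra is a polynomial ring. In particular, $\U$ is
left Noetherian. The quotient $\U/t\U$ is the algebra of polynomial functions of an
$n\times n$ matrix $Y$, with $E^i_j$ going to $Y_{ji}$. We write $\bar x$ for the image of
$x\in\U$ in this quotient.

The group $G$ acts on $\U$ by automorphisms, and modulo $t$ this action is conjugation of
matrices. The matrix unit $e_{ij}\in\g$ acts by $t^{-1}[E^i_j,\,\cdot\,]$. The $G$-module $\U$
is a sum of finite dimensional rational modules, hence completely reducible.

Matrices over $\U$ are multiplied in two ways:
$$
(XZ)^i_j=\sum_s X^s_jZ^i_s,\qquad (X\circ Z)^i_j=\sum_s X^i_sZ^s_j .
$$
The corresponding powers of $E=\|E^i_j\|$ are denoted by $E^\ell$ and $E^{\circ\ell}$.
Unless $\circ$ is written, the first product is meant. The property
\begin{equation}
\label{cov}
[E^i_j,X^m_l]=t(\delta^m_jX^i_l-\delta^i_lX^m_j)
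\end{equation}
holds for $X=1$ and $X=E$, and by the Leibniz rule it passes to products. So it holds for
every polynomial $X$ in $E$ with coefficients in $\C[t]$. In particular, the elements
$\Tr E^\ell$ are central and $G$-invariant. They generate the $\C[t]$-algebra $\U^G$. This
follows by induction on the degree from the classical fact that the functions $\Tr Y^\ell$
generate the conjugation invariant polynomials.
\end{parag}

\begin{parag}
Fix positive integers $\mb=(m_1,\ldots,m_k)$ with sum $n$. Put $n_0=0$ and
$n_a=m_1+\ldots+m_a$. We say that an index $i$ lies in block $a$ if $n_{a-1}<i\le n_a$.
Let $\p\subset\g$ be the corresponding subalgebra of block upper triangular matrices.
A character of $\p_t=\p[t]$ is given by a vector $\la\in\C[t]^k$. The generalized Verma module
$V=V_{\p_t,\la}$ is the quotient of $\U$ by the left ideal generated by the elements
\begin{equation}
\label{left}
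E^i_j-\delta^i_j\la_a,\qquad i\ \mbox{in block}\ a,\quad j>n_{a-1},\quad a=1,\ldots,k.
\end{equation}
Let $v\in V$ be the image of $1$. Denote by $\J$ the annihilator of $V$, and put
$\A_{\p_t,\la}=\U/\J\subset\End(V)$.

By the PBW theorem, $V$ is free over $\C[t]$. A basis is obtained by applying to $v$ the
ordered monomials in the generators $E^i_j$ not occurring in (\ref{left}), all of which have
$i>j$. Grade $\U$ and $V$ by $\deg E^i_j=\varepsilon_i-\varepsilon_j$ and $\deg v=0$.
Then no positive root is a degree in $V$, and the part of degree zero is $\C[t]v$. Hence for
every polynomial $X$ in $E$ we have
\begin{equation}
\label{weights}
X^s_iv=0\quad\mbox{for}\ s<i,\qquad X^i_iv\in\C[t]v.
\end{equation}

We call $\la$ {\em regular} if the numbers $\la_a(0)$ are pairwise distinct. Let $\Lambda$ be
the diagonal matrix equal to $\la_a(0)$ on block $a$, and let $O$ be its conjugacy class.
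\end{parag}

\begin{parag}
Define polynomials $\vartheta_\ell$ by the following expansion in powers of $u^{-1}$:
\begin{equation}
\label{theta}
1+t\sum_{\ell\ge0}\vartheta_\ell(\mb,\mu,t)\,u^{-\ell-1}
=\prod_{a=1}^k\Bigl(1+\frac{tm_a}{u-\mu_a}\Bigr).
\end{equation}
Multiplying out, we get the formula of \cite[Appendix]{DM2}:
$$
\vartheta_\ell(\mb,\mu,t)=\sum_{s=1}^k t^{s-1}\sum_{a_1<\ldots<a_s}m_{a_1}\cdots m_{a_s}
\sum_{\substack{d_1+\ldots+d_s=\ell+1-s\\ d_1,\ldots,d_s\ge0}}\mu_{a_1}^{d_1}\cdots\mu_{a_s}^{d_s}.
$$
Thus $\vartheta_\ell$ is symmetric in the pairs $(m_a,\mu_a)$, is homogeneous of degree $\ell$
in $(\mu,t)$, and equals $\sum_a m_a\mu_a^\ell$ at $t=0$.

\begin{definition}[\cite{DM1,DM2}]
Let $\mu,\nu\in\C[t]^k$.
\begin{enumerate}
\item
$\A_{\mb,\mu,t}=\U/\I$, where $\I$ is the two-sided ideal given by the relations
\begin{equation}
\label{rel}
(E-\mu_1)\cdots(E-\mu_k)=0,\qquad \Tr E^\ell=\vartheta_\ell(\mb,\mu,t),\quad 1\le\ell<k.
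\end{equation}
\item
$\A^\circ_{\mb,\nu,t}=\U/\I^\circ$, where $\I^\circ$ is the two-sided ideal given by the relations
$$
(E-\nu_1)\circ\cdots\circ(E-\nu_k)=0,\qquad \Tr E^{\circ\ell}=\vartheta_\ell(\mb,\nu,-t),\quad 1\le\ell<k.
$$
\end{enumerate}
\end{definition}
\end{parag}

\section{Generalized Verma modules and the defining relations}
\label{sMain}

\begin{parag}
Given $\la\in\C[t]^k$, we set
\begin{equation}
\label{shift}
\mu_a=\la_a-t\,n_{a-1},\qquad \nu_a=\la_a+t\,(n-n_a),\qquad a=1,\ldots,k.
\end{equation}
Since $\la$ may depend on $t$, this covers both the case of constant $\la$ and the case of
constant $\mu$ or $\nu$.

\begin{thm}
\label{main}
Let $\la$ be regular.
\begin{enumerate}
\item
The identity map of $\U$ induces an epimorphism of $\C[t]$-algebras
$\pi\colon\A_{\mb,\mu,t}\to\A_{\p_t,\la}$. Its kernel is the $\C[t]$-torsion of
$\A_{\mb,\mu,t}$, and it is killed by a polynomial $f\in\C[t]$ with $f(0)=1$.
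The map $\pi$ becomes an isomorphism over $\C[t,f^{-1}]$, and also after $t$-adic completion.
\item
The same holds with $\A^\circ_{\mb,\nu,t}$ in place of $\A_{\mb,\mu,t}$.
\end{enumerate}
\end{thm}
\noindent
So the isomorphism holds over $\C[t]$ itself exactly when $\A_{\mb,\mu,t}$
(respectively, $\A^\circ_{\mb,\nu,t}$) has no torsion. Subsection \ref{pExample} shows that
this is not always the case.
\end{parag}

\begin{parag}
We first show that relations (\ref{rel}) hold on $V$. In this subsection $\la$ need not be regular.

\begin{lemma}
\label{key}
Let $X$ be a polynomial in $E$, and let $i$ lie in block $a$. Then for every $j$
\begin{equation}
\label{keyeq}
\bigl(X(E-\mu_a)\bigr)^i_j\,v=\sum_{s\le n_{a-1}}\bigl(E^i_sX^s_j+t\,\delta^i_jX^s_s\bigr)v .
\end{equation}
\end{lemma}
\begin{proof}
In $(XE)^i_jv=\sum_sX^s_jE^i_sv$, the terms with $s>n_{a-1}$ add up to $\la_aX^i_jv$, by
(\ref{left}). In each of the other $n_{a-1}$ terms we use (\ref{cov}) to write
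$$
X^s_jE^i_s=E^i_sX^s_j+t\,\delta^i_jX^s_s-tX^i_j .
$$
The total coefficient of $X^i_jv$ so obtained is $\la_a-t\,n_{a-1}=\mu_a$.
\end{proof}

\begin{lemma}
\label{incl}
The ideal $\I$ is contained in $\J$.
\end{lemma}
\begin{proof}
Put $P_0=1$ and $P_a=(E-\mu_1)\cdots(E-\mu_a)$. We claim that $(P_a)^i_jv=0$ for all
$i\le n_a$ and all $j$. For $a=0$ there is nothing to prove. Assume the claim for $X=P_{a-1}$.
If $i\le n_{a-1}$, then $(P_a)^i_jv=\sum_s(E-\mu_a)^s_jX^i_sv=0$. If $i$ lies in block $a$,
then $(P_a)^i_jv$ is given by (\ref{keyeq}), where every term on the right vanishes. This
proves the claim. For $a=k$ it says that all entries of $P_k$ kill $v$.

Next apply (\ref{keyeq}), with $j=i$, to the coefficients of the resolvent
$R=\sum_{\ell\ge0}E^\ell u^{-\ell-1}$. We have $R(E-\mu_a)=(u-\mu_a)R-1$. By (\ref{weights}),
the terms $E^i_sR^s_iv$ vanish, and $R^i_iv=r_iv$ for some $r_i\in\C[t][[u^{-1}]]$.
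Put $F_a=1+t\sum_{s\le n_a}r_s$. Then (\ref{keyeq}) reads $(u-\mu_a)r_i=F_{a-1}$ for $i$ in
block $a$. Summing over the block, we get
$$
F_a=F_{a-1}\Bigl(1+\frac{tm_a}{u-\mu_a}\Bigr),\qquad F_0=1 .
$$
So $F_k$ is the product in (\ref{theta}), which means that
$(\Tr E^\ell)v=\vartheta_\ell(\mb,\mu,t)v$ for all $\ell$.

Thus $Wv=0$, where $W$ is the $\C[t]$-span of the generators of $\I$. By (\ref{cov}),
$[E^i_j,W]\subset W$. Hence the vectors killed by $W$ form a submodule of $V$. It contains
$v$, so it is all of $V$.
\end{proof}
\end{parag}

\begin{parag}
The only geometric fact we need concerns the classical orbit.

\begin{lemma}
\label{classical}
If $\la$ is regular, then the image $\bar\I$ of $\I$ in $\U/t\U$ is the ideal of all
polynomials vanishing on $O$.
\end{lemma}
\begin{proof}
Put $\xi_a=\la_a(0)$ and $p(x)=\prod_a(x-\xi_a)$. The ideal $\bar\I$ is given by the
equations $p(Y)=0$ and $\Tr Y^\ell=\sum_am_a\xi_a^\ell$, $0\le\ell<k$, the one with $\ell=0$
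being trivial. The first equation says that $Y$ is diagonalizable with eigenvalues among the
$\xi_a$. The others force the multiplicities to be $m_a$, because the Vandermonde determinant
is non-zero. So the zero set of $\bar\I$ is $O$.

The differential of $Y\mapsto p(Y)$ at $\Lambda$ multiplies the $a$-th diagonal block by
$p'(\xi_a)\ne0$. Its rank is therefore at least $\sum_am_a^2$, which is the codimension of $O$.
By equivariance the same is true at every point of $O$. By the Jacobian criterion, the local
rings of the scheme defined by $\bar\I$ are regular, hence reduced. So $\bar\I$ is radical,
and the Nullstellensatz applies.
\end{proof}
\end{parag}

\begin{parag}[Proof of Theorem \ref{main}, statement 1]
\label{pProof}
Write $A=\A_{\mb,\mu,t}$. By Lemma \ref{incl}, the epimorphism $\pi$ exists, and its kernel is
$K=\J/\I$.

\medskip
\noindent
{\em Step 1: $K=tK$.}
Since $V$ is free over $\C[t]$, the inclusion $tx\in\J$ implies $x\in\J$. Hence $\J$ is stable
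under the operators $t^{-1}[E^i_j,\,\cdot\,]$, and therefore under $G$.

Let $x\in\J$. Since $xv=0$, the element $x$ lies in the left ideal generated by (\ref{left}).
Modulo $t$ these generators vanish at $\Lambda$, so $\bar x(\Lambda)=0$. The same applies to
all $G$-translates of $x$, so $\bar x$ vanishes on $O$. By Lemma \ref{classical},
$x=y+tx'$ with $y\in\I$ and $x'\in\U$. Now $tx'\in\J$, whence $x'\in\J$. This proves $K=tK$.

It follows that $K\subset t^rA$ for all $r$. So $\pi$ is bijective modulo every power of $t$,
and it induces an isomorphism of the $t$-adic completions.

\medskip
\noindent
{\em Step 2: the polynomial $f$.}
The ideal $\I$ is $G$-stable by (\ref{cov}), so $G$ acts on $A$ and on $K$. By complete
reducibility, $A^G$ is the image of $\U^G$, so it is generated by the traces $\Tr E^\ell$. In
$A$, the first relation in (\ref{rel}) expresses every such trace through those with $\ell<k$,
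which are scalars. Hence $A^G=\C[t]\cdot1$.

As $A$ is left Noetherian, $K=AM$ for some finite dimensional $G$-submodule $M\subset K$.
Consider $N=\Hom_G(M,K)$ inside the Noetherian left $A$-module $\Hom_\C(M,K)$. The submodule
$AN$ is generated by finitely many elements $\phi_1,\ldots,\phi_r\in N$. Write any $\phi\in N$
as $\sum a_i\phi_i$ and project onto the $G$-invariants. This fixes $\phi$ and replaces each
$a_i$ by its component in $A^G$. Thus the $\phi_i$ span $N$ over $\C[t]$.

By Step 1 and complete reducibility, $N=tN$. So $\phi_i=t\sum_jc_{ij}\phi_j$ with
$c_{ij}\in\C[t]$, and the polynomial $f=\det\|\delta_{ij}-tc_{ij}\|$ kills $N$. Clearly
$f(0)=1$. Since $N$ contains the inclusion $M\to K$, we get $fM=0$, and hence $fK=0$.

So $\pi$ is an isomorphism over $\C[t,f^{-1}]$. Finally, $A/K\subset\End(V)$ has no torsion,
so $K$ is the whole torsion of $A$. \qed
\end{parag}

\begin{parag}[Proof of Theorem \ref{main}, statement 2]
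\label{pCirc}
Put $i'=n+1-i$. The assignment $E^i_j\mapsto-E^{j'}_{i'}$ preserves the commutation relations,
so it defines a $\C[t]$-algebra automorphism $\sigma$ of $\U$. It satisfies
\begin{equation}
\label{sigma}
\sigma\bigl((E^\ell)^i_j\bigr)=(-1)^\ell(E^{\circ\ell})^{j'}_{i'} .
\end{equation}
Consider the data $\tilde\mb=(m_k,\ldots,m_1)$ and $\tilde\la=(-\la_k,\ldots,-\la_1)$, with
the corresponding ideals $\tilde\I$ and $\tilde\J$. Up to sign, $\sigma$ takes the elements
(\ref{left}) for $(\tilde\mb,\tilde\la)$ to those for $(\mb,\la)$. Hence $\sigma(\tilde\J)=\J$.

Formula (\ref{shift}) gives $\tilde\mu=(-\nu_k,\ldots,-\nu_1)$. By symmetry and homogeneity,
$\vartheta_\ell(\tilde\mb,\tilde\mu,t)=(-1)^\ell\vartheta_\ell(\mb,\nu,-t)$. Together with
(\ref{sigma}), this shows that $\sigma(\tilde\I)=\I^\circ$. So statement 2 is the image under
$\sigma$ of statement 1 for $(\tilde\mb,\tilde\la)$. \qed

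\begin{remark}
We have also recovered the flatness theorems for these algebras from \cite{DGS,DM1}.
By Theorem \ref{main} and Lemma \ref{classical}, each of $\A_{\mb,\mu,t}$,
$\A^\circ_{\mb,\nu,t}$, and $\A_{\p_t,\la}$ reduces modulo $t$ to the algebra of polynomial
functions on $O$. Their common completion is the completion of the torsion-free
$\C[t]$-module $\A_{\p_t,\la}$. It is therefore torsion-free, that is, flat over $\C[[t]]$.
\end{remark}
\end{parag}

\section{Numerical values of the deformation parameter}
\label{sSpec}

\begin{parag}[Annihilators]
Let $\la$ be regular. By Theorem \ref{main}, the specialization of $\pi$ at $t=t_0$ is an
isomorphism for all but finitely many $t_0\in\C$. For $t_0\ne0$, the map
$E^i_j\mapsto t_0e_{ij}$ identifies $\U/(t-t_0)\U$ with $\U(\g)$, and it identifies
$V/(t-t_0)V$ with the generalized Verma module $V_{\p,\la(t_0)/t_0}$ over $\U(\g)$.

\begin{corollary}
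\label{ann}
For all but countably many $t_0$, the annihilator of $V_{\p,\la(t_0)/t_0}$ in $\U(\g)$ is
generated by relations (\ref{rel}) taken at $t=t_0$.
\end{corollary}
\begin{proof}
Let $\U_d$ be the part of $\U$ of degree at most $d$ in the $E^i_j$. It is a free
$\C[t]$-module of finite rank. The submodule $\J\cap\U_d$ is cut out by linear equations over
$\C[t]$, namely the vanishing of all matrix coefficients in the PBW basis of $V$. Choose a
non-zero minor of maximal size of this system. If $t_0$ is not a root of that minor, then by
Cramer's rule every solution of the specialized system is the specialization of a solution.
Excluding these roots for all $d$, we find that the annihilator is the image of $\J$. If
moreover $f(t_0)\ne0$, it is the image of $\I$.
\end{proof}
\noindent
Our argument does not locate the exceptional values. Explicit sufficient conditions on the
weight are given in \cite{O1,OO}. A different system of generators, made of quantized minors
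and valid for all weights, is constructed in \cite{O2}.
\end{parag}

\begin{parag}[An example with torsion]
\label{pExample}
Take $n=4$ and $\mb=(1,3)$, so that $\mu=(\la_1,\la_2-t)$. Let $\la$ be regular, and suppose
that the polynomial $\la_2-\la_1-2t$ has a root $t_0$. Such a root exists whenever $\la$ is
constant, and also whenever $\mu$ is constant. We claim that the minor
$$
z=E^3_1E^4_2-E^4_1E^3_2
$$
lies in $\J$ but not in $\I$.

By (\ref{left}), $E^3_2v=E^4_2v=0$, so $zv=0$. The element $z$ commutes with $E^3_1$ and
$E^4_1$, and
$$
[E^2_1,z]=-tE^3_1E^4_1+tE^4_1E^3_1=0 .
$$
The monomials in $E^2_1,E^3_1,E^4_1$ applied to $v$ span $V$. Hence $z\in\J$.

Now let $V'$, with generator $v'$, be the generalized Verma module for $\mb'=(2,2)$ and
$\la'=(\la_1,\la_2+t)$. Formula (\ref{shift}) gives the same vector $\mu$ for these data. The
values
$$
\vartheta_1(\mb,\mu,t)=\la_1+3\la_2,\qquad \vartheta_1(\mb',\mu,t)=2\la_1+2\la_2+2t
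$$
agree at $t=t_0$. So relations (\ref{rel}) for $\mb$ and for $\mb'$ coincide at $t=t_0$, and
by Lemma \ref{incl} the ideal $\I$ kills $V'/(t-t_0)V'$. But $zv'$ is the difference of two
distinct vectors of the PBW basis of $V'$, so it is non-zero in this quotient. Hence $z\notin\I$.

By Theorem \ref{main}, $z$ gives a non-zero torsion element of $\A_{\mb,\mu,t}$. Since
$\A_{\p_t,\la}$ is torsion-free, the two algebras are not isomorphic even as $\C[t]$-modules.
Applying $\sigma$ from Subsection \ref{pCirc}, we get the same conclusion for
$\A^\circ_{\mb,\nu,t}$ with $\mb=(3,1)$. Thus the polynomial $f$ cannot be dropped from either
statement of Theorem \ref{main}.
\end{parag}

\end{document}
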